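\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Families without a families Spin$^c$-structure]{Obstructions for smooth families of $4$-manifolds without a families Spin$^c$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth family of closed oriented $4$-manifolds with $b_1=0$ and $b^+=n$, whose monodromy preserves a Spin$^c$-structure of positive Dirac index $m=(c^2-\sigma)/8$. Baraglia proved that $w_n(H^+)=0$ if $m$ is odd or if the Spin$^c$-structure extends over the family. We show that the conclusion can fail when both hypotheses are dropped. We determine exactly the pairs $(c^2,\sigma)$, and the simply-connected non-spin homeomorphism types, for which it fails. Without any extension hypothesis, we prove that $w_n(H^+)=0$ when $\sigma$ is odd, when $m\ge n^n$, and when $n\le 7$ and $3m>2n$. The last bound is sharp. The proofs use a twisted monopole map and an effective form of the algebra behind Lin's theorem.
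\end{abstract}


\maketitle

\section{Introduction}

Donaldson's diagonalisation theorem amounts to the inequality $c^2\le\sigma$ for the characteristic classes $c$ of a closed, smooth, negative definite $4$-manifold. In a family of $4$-manifolds the role of negative definiteness is played by the non-vanishing of the top Stiefel-Whitney class of the bundle of harmonic self-dual $2$-forms. This principle obstructs the realisation of groups of isometries of $H^2$ by smooth actions. The action on cohomology often tells us that a Spin$^c$-structure is preserved up to isomorphism, but it need not tell us whether the spinor bundles of the fibres fit together. In this paper we ask what is true when they do not.

Throughout, $X$ is a closed, connected, oriented, smooth $4$-manifold with $b_1(X)=0$ and $b^+(X)>0$. We let $\XX\to B$ be a smooth fibrewise oriented family with fibre $X$ over a compact connected manifold, and $\Gamma$ a Spin$^c$-structure on $X$ whose isomorphism class is monodromy invariant. We write
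\[
n=b^+(X),\qquad m=\frac{c(\Gamma)^2-\sigma(X)}{8},
\]
so that $m$ is the index of the Dirac operator. The harmonic self-dual $2$-forms of a fibrewise metric form a vector bundle $H^+(\XX/B)$ of rank $n$. Baraglia \cite[Theorem 1.1]{bar1} proved that if $\dim B=n$ and $m>0$, then $w_n(H^+(\XX/B))=0$ under either of the following hypotheses:
\begin{itemize}
\item[(B1)] $m$ is odd;
\item[(B2)] $\Gamma$ extends to a Spin$^c$-structure on the vertical tangent bundle $T(\XX/B)$.
\end{itemize}
He later used the families Bauer-Furuta invariant to obtain the vanishing of the integral Euler class, with no condition on $b_1(X)$ \cite[Theorem 1.1]{bar2}. That theorem assumes (B2), as does the version in Konno's recent survey \cite{konno}. Monopole maps for finite group actions which lift to the spinor bundles only projectively are studied in \cite{bar3}, where the invariants are defined in the presence of an invariant positive class. As far as we know, (B1) has remained the only numerical condition known to replace (B2).

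Our main theorem gives three further conditions. The dimension of $B$ is arbitrary.

\begin{theorem}\label{t:main}
Suppose that $m>0$. Then $w_n(H^+(\XX/B))=0$ in each of the following cases:
\begin{itemize}
\item[(1)] $m$ is odd or $\sigma(X)$ is odd;
\item[(2)] $\Gamma$ extends to $T(\XX/B)$, or $H^3(B,\Z)$ has no $2$-torsion;
\item[(3)] $m\ge n^n$;
\item[(4)] $n\le 7$ and $3m>2n$.
\end{itemize}
\end{theorem}

Thus if $w_n(H^+(\XX/B))\neq0$, then $c(\Gamma)^2-\sigma(X)$ is bounded above by an explicit function of $b^+(X)$ alone, for every monodromy invariant $\Gamma$. The single case $(n,m)=(5,4)$ of (4) uses the simple type theorem from a recent preprint of He, Li and Wang \cite{hlw}. No other case depends on it.

Call the pair $(\XX/B,\Gamma)$ an {\em exceptional family} if $m>0$ and $w_n(H^+(\XX/B))\neq0$. One might hope that there are none, so that (B1) and (B2) could simply be deleted. This is false.

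\begin{theorem}\label{t:examples}
Let $k\ge1$ and $j,l\ge0$. There is an exceptional family with fibre
\[
X=\#k(K3)\,\#\,l(S^2\times S^2)\,\#\,2j\overline{\CP^2}
\]
and base $\RP^k\times\RP^{2k+l}$, for which $n=3k+l$, $m=2k$ and $c(\Gamma)^2=-2j$.
\end{theorem}

The two theorems together give the following classification results.

\begin{corollary}\label{c:numerical}
Let $m>0$ and $z$ be integers.
\begin{itemize}
\item[(i)] There is an exceptional family with Dirac index $m$ and $c(\Gamma)^2=z$ if and only if $m$ and $z$ are even and $z\le0$.
\item[(ii)] Given also $1\le n\le7$, there is such a family with $b^+(X)=n$ if and only if in addition $3m\le 2n$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{c:fibres}
Let $X$ be simply-connected.
\begin{itemize}
\item[(i)] If $X$ is not spin, then some exceptional family has fibre orientation preservingly homeomorphic to $X$ if and only if $b^+(X)\ge3$, $\sigma(X)$ is even and $\sigma(X)\le-18$.
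\item[(ii)] If $X$ is spin and $b_2(X)\ge\frac{11}{8}|\sigma(X)|$, then such a family exists if and only if $\sigma(X)<0$.
\end{itemize}
\end{corollary}

We have not been able to decide whether every exceptional family satisfies $3m\le2n$. The range $2n/3<m<n^n$ with $n\ge8$ is left open. For a spin structure, $3m\le 2n$ is exactly the inequality of the $11/8$ conjecture.

Here is an outline of the method. The failure of (B2) is measured by a class $\gamma\in H^3(B,\Z)$. The index theorem shows that $m$ and $3\sigma(X)$ annihilate $\gamma$, and this reduces (1) and (2) to Baraglia's theorem. In general one can kill $\gamma$ by passing to a bundle of projective spaces over $B$, but this may also kill $w_n(H^+)$. We therefore work in stable cohomotopy. A twisted monopole map shows that the stable cohomotopy Euler class of $H^+$ vanishes on every such bundle whose total space has dimension less than $2m$. We then prove that a bundle with sufficiently large fibres cannot kill the Euler class unless $w_n(H^+)$ is already zero on $B$. The reason is Lin's theorem \cite{lin,ldma} that $\RP^\infty$ has no stable cohomotopy in positive degrees. We use the method of Adams, Gunawardena and Miller \cite{agm} to obtain the effective statement that we need.

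The paper is organised as follows. Section \ref{sec:twisted} contains the gauge theory and proves parts (1) and (2) of Theorem \ref{t:main}. Parts (3) and (4) are proved in Sections \ref{sec:large} and \ref{sec:small}. In Section \ref{sec:examples} we construct the exceptional families and deduce the two corollaries. Section \ref{sec:appl} gives applications to group actions.

\section{Twisted families monopole maps}\label{sec:twisted}

We abbreviate $H^+(\XX/B)$ to $H^+$ and often omit pullbacks from the notation. Cohomology has $\Z_2$ coefficients unless others are indicated.

\subsection{The obstruction class}

Fix a fibrewise metric and a finite good cover $\{U_i\}$ of $B$. Over each $U_i$ choose a Spin$^c$-structure on the vertical tangent bundle representing $\Gamma$, and a smooth family $A_i$ of Spin$^c$-connections on the fibres whose determinant connections have harmonic curvature. Since $b_1(X)=0$, on a single fibre these data are unique up to isomorphism, and their automorphisms are the constants in $S^1$. The isomorphisms between the $j$-th and $i$-th data therefore form a circle bundle over $U_i\cap U_j$. Choose sections $\varphi_{ij}=\varphi_{ji}^{-1}$ of these bundles. Then
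\[
g_{ijk}=\varphi_{ij}\varphi_{jk}\varphi_{ki}:U_i\cap U_j\cap U_k\to S^1
\]
is a \v{C}ech cocycle. Its class $\gamma\in H^3(B,\Z)$ is independent of the choices and natural under pullback. If $\gamma=0$, the $\varphi_{ij}$ can be rescaled to satisfy the cocycle condition, so (B2) holds.

\begin{lemma}\label{l:order}
We have $m\gamma=0$ and $3\sigma(X)\gamma=0$.
\end{lemma}
\begin{proof}
Let $E\to\XX$ be a Hermitian vector bundle with connection. Couple the Dirac operators of $A_i$ to $E$, let $r$ be their index and let $\lambda_i\to U_i$ be their determinant line bundle. The $\varphi_{ij}$ intertwine these operators and so induce isomorphisms $\lambda_j\to\lambda_i$. A scalar $g$ acts on the determinant line by $g^r$. Trivialising each $\lambda_i$ thus exhibits $g_{ijk}^r$ as a coboundary, so $r\gamma=0$.

For the trivial line bundle, $r=m$. For $E=T(\XX/B)\otimes\mathbb{C}$ the Chern character on a fibre is $4+p_1(X)$, and the index theorem gives $r=4m+3\sigma(X)$.
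\end{proof}

\begin{lemma}\label{l:reduce}
Suppose $w_n(H^+)\ne0$. Let $B'\to B$ be a fibration with connected fibre, whose mod $2$ cohomology has finite type and consists of restrictions of classes on $B'$. Then there are a closed connected $n$-manifold $M$ and a smooth map $M\to B$ which lifts to $B'$, such that $w_n(H^+)$ is non-zero on $M$.
\end{lemma}
\begin{proof}
By the Leray-Hirsch theorem, $w_n(H^+)$ is non-zero on $B'$. By Thom's theorem, every mod $2$ homology class of $B'$ is represented by a closed manifold. Choose a connected one on which $w_n(H^+)$ is non-zero, and smooth its map to $B$ by a homotopy.
\end{proof}

Taking $B'=B$, we see that it suffices to prove Theorem \ref{t:main} after pulling back to closed connected $n$-manifolds. In particular, Baraglia's theorem holds for a base of any dimension. It also follows that there are no exceptional families with $n\le2$, because $\gamma$ vanishes on a manifold of dimension at most $2$.

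\begin{proof}[Proof of Theorem \ref{t:main} (1) and (2)]
If $\Gamma$ extends, this is Baraglia's theorem. In the other cases $\gamma$ has odd order $r$, by Lemma \ref{l:order}. Let $B'\to B$ be the principal $\CP^\infty$-fibration classified by $\gamma$. The generator $x$ of $H^2(\CP^\infty,\Z)$ transgresses to $\gamma$, so $rx$ extends over $B'$. Since $r$ is odd, Lemma \ref{l:reduce} applies. If $w_n(H^+)\neq0$, it produces an exceptional family over an $n$-manifold with $\gamma=0$. This contradicts Baraglia's theorem in case (B2).
\end{proof}

\subsection{Finite dimensional approximation}

For the rest of this section $B$ is closed and $m>0$. A {\em twisted bundle} is a collection of Hermitian vector bundles over the $U_i$, with unitary transition maps whose triple products are the scalars $g_{ijk}$. If $V,V'$ are twisted bundles, then $\Hom(V',V)$ and $\mathbb{P}(V)$ are ordinary bundles over $B$. Given a map $\phi:Y\to B$ from a finite complex, there is a twisted line bundle on $Y$ if and only if $\phi^*\gamma=0$. For example, the tautological line shows that $\gamma$ vanishes on $\mathbb{P}(V)$.

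A theorem of Serre \cite[Th\'eor\`eme 1.6]{gro} states that every torsion class in $H^3(B,\Z)$ is the class of a principal $PU(r)$-bundle for some $r$. By Lemma \ref{l:order}, we may therefore fix a twisted bundle $W$ of positive finite rank.

Write $S^E$ for the fibrewise one-point compactification of $E$. We let $S^1$ act on twisted bundles by scalars and on real bundles trivially. A fibrewise $S^1$-equivariant map between such sphere bundles means a collection of maps over the $U_i$ which commute with the transition maps.

\begin{proposition}\label{p:monopole}
There are twisted bundles $V,V'$ with $\operatorname{rank}V-\operatorname{rank}V'=m$, a real vector bundle $U$, and a fibrewise based $S^1$-equivariant map
\[
f:S^{V\oplus U}\to S^{V'\oplus U\oplus H^+}
\]
whose restriction to $S^U$ is the inclusion. On each fibre, $f$ represents the Bauer-Furuta invariant of $(X,\Gamma)$.
\end{proposition}
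\begin{proof}
Over $U_i$ consider the monopole map
\[
(a,\psi)\mapsto\big(d^+a-q(\psi),\,D_{A_i+a}\psi\big)
\]
on coclosed imaginary $1$-forms $a$ and positive spinors $\psi$, with the usual quadratic term $q$ and Sobolev completions. These maps are $S^1$-equivariant and commute with the $\varphi_{ij}$. On $\psi=0$ they equal $d^+$, which is injective with cokernel $H^+$.

We apply the finite dimensional approximation of \cite[\S2]{bf}, carried out for Spin$^c$-families in \cite{bk}. It requires one global choice: an increasing sequence of finite rank subbundles of the target Hilbert bundle, with fibrewise dense union. The bundle of self-dual forms is an ordinary Hilbert bundle, so it is trivial. For the twisted Hilbert bundle of negative spinors, the unitary isomorphisms with $W\otimes\ell^2$ form an ordinary bundle with contractible fibre. Choose a section and use the subbundles $W\otimes\mathbb{C}^N$.

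The rest of the construction consists of taking the preimage of a sufficiently large subbundle under the linear part, restricting the monopole map, and retracting onto the subbundle. These operations are fibrewise and equivariant, so they commute with the $\varphi_{ij}$. The estimates which justify them are local on the compact base. They leave the linear map on $\psi=0$ unchanged.
\end{proof}

\subsection{A factorisation of the Euler class}

Let $\Sph$ be the sphere spectrum, and $Y^E$ the Thom spectrum of a virtual bundle $E$ over a finite complex $Y$. A fibrewise based map $S^{E}\to S^{E'}$ determines a stable map $Y^{E-E'}\to\Sph$. For a real vector bundle $H$ of rank $n$, the inclusion $S^E\to S^{E\oplus H}$ gives the {\em stable Euler class}
\[
e(H):Y^{-H}\to\Sph,
\]
which does not depend on $E$. Its image in mod $2$ cohomology corresponds to $w_n(H)$ under the Thom isomorphism. Let $\beta\in\pi_{2m-n}(\Sph)$ be the non-equivariant Bauer-Furuta invariant of $(X,\Gamma)$, defined up to sign.

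\begin{proposition}\label{p:factor}
Suppose $\dim B=n\le2m$. Let $Y$ be a finite complex and $\phi:Y\to B$ a map with $\phi^*\gamma=0$. Then there is a complex vector bundle $\widehat D\to Y$ of rank $m$ such that the stable Euler class of $\phi^*H^+$ factors as
\[
Y^{-H^+}\longrightarrow Y^{\widehat D-H^+}\overset{\mu}{\longrightarrow}\Sph,
\]
where $\mu$ restricts to $\pm\beta$ over each point of $Y$. In particular, $e(\phi^*H^+)=0$ if $\dim Y<2m$.
\end{proposition}
\begin{proof}
The isometric embeddings $V'\to V$ form an ordinary bundle over $B$ whose fibre is a $2m$-connected Stiefel manifold. It has a section, so $V=D\oplus V'$ for a twisted bundle $D$ of rank $m$.

Let $f_0$ be the restriction of $f$ to $S^{V'\oplus U}$. We claim that $f_0$ is fibrewise equivariantly homotopic to the inclusion, relative to $S^U$. Let $M$ be the real rank of $V'\oplus U$. A fibre of $S^{V'\oplus U}$ is obtained from that of $S^U$ by attaching free cells $S^1\times e^j$ with $j\le M-1$. Triangulate $B$ subordinately to the cover, and construct the homotopy one simplex and one free cell at a time. Over a $p$-simplex the obstruction lies in $\pi_{j+p}(S^{M+n})$. This group is zero since $p\le n$, which proves the claim.

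Choose a twisted line bundle $L$ on $Y$. Then $\widehat D=\Hom(L,D)$ and $\widehat V'=\Hom(L,V')$ are ordinary vector bundles on $Y$. A unit vector in a fibre of $L$ identifies their fibres with those of $D$ and $V'$. By equivariance, the map obtained by transporting $f$ is independent of that vector. We get an ordinary fibrewise map
\[
S^{\widehat D\oplus\widehat V'\oplus U}\to S^{\widehat V'\oplus U\oplus H^+},
\]
and we let $\mu$ be its stable class. The homotopy of $f_0$ is transported in the same way, and gives the factorisation.

If $\dim Y<2m$, then all cells of $Y^{-H^+}$ have dimension less than $2m-n$, while all cells of $Y^{\widehat D-H^+}$ have dimension at least $2m-n$. The first map is then null.
\end{proof}

\section{A vanishing result for large Dirac index}\label{sec:large}

\subsection{Relative Euler classes}\label{sec:relative}

The following notation is used in this section and the next. Let $B$ be a finite CW complex, $H\to B$ a real vector bundle of rank $n$, and $Y\to B$ a bundle whose fibre $\Pi$ is a real or complex projective space. Let $C=C(Y)$ be the cofibre of $Y^{-H}\to B^{-H}$. Performing the same construction over the $p$-skeleton gives a filtration of $C$ by spectra $C^p$, trivial for $p<0$, with
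\begin{equation}\label{e:layers}
C^p/C^{p-1}\simeq\bigvee_{p\text{-cells of }B}\Sigma^{p+1-n}\Pi .
\end{equation}
Let $\HH$ be the mod $2$ Eilenberg-MacLane spectrum, and let $\Sph\to T\to\HH$ be a factorisation of its unit. Suppose that the image of $e(H)$ in $T$-cohomology vanishes on $Y$. Then it is the restriction to $B^{-H}$ of a class $u\in T^0(C)$. We call $u$ a {\em relative Euler class} and write $\bar u\in H^0(C)$ for its image in mod $2$ cohomology. If $\bar u=0$, then $w_n(H)=0$.

\subsection{An effective vanishing lemma for Ext}

Let $\A$ be the mod $2$ Steenrod algebra, and put
\[
\mathcal{E}^{s,t}(N)=\Ext^s_{\A}\big(\Z_2,\Sigma^t\widetilde H^*(\RP^N)\big).
\]
These groups form the $E_2$-term of the Adams spectral sequence for the stable cohomotopy of $\RP^N$.

\begin{lemma}\label{l:ext}
Let $q\ge4$ be a power of $2$, let $s\ge0$ and $t<0$, and let $N\ge(s+1)(q-1)-t$. Then the restriction map $\mathcal{E}^{s,t}(N)\to\mathcal{E}^{s,t}(q-1)$ is zero.
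\end{lemma}

The proof uses the Singer construction \cite{singer}. For an $\A$-module $M$, let $RM$ be the direct sum of copies of $M$ indexed by $b\in\Z$. Write $[b,y]$ for the element $y$ in the $b$-th copy, and give it degree $b+|y|$. The formula
\begin{equation}\label{e:singer}
Sq^i[b,y]=\sum_{0\le j\le i/2}\binom{b-j-1}{i-2j}[b+i-j,Sq^jy]
\end{equation}
makes $RM$ an $\A$-module, and $R$ is an exact functor. Let $\A_q$ be the subalgebra generated by the $Sq^i$ with $i<q$. For $q=2^{r+1}$ this is the Hopf algebra usually called $A(r)$, and $\A$ is free over it. We need the following fact from \cite[\S2]{agm}:
\begin{itemize}
\item[(F)] If $M$ is free over $\A_{q/2}$ on homogeneous elements $y_\lambda$, then $RM$ is free over $\A_q$ on the elements $[b,y_\lambda]$ with $q\mid b$.
\end{itemize}
The filtration of $RM$ used below is the algebraic counterpart of the filtration by extended powers in Jones's work on root invariants \cite{jones}.

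\begin{proof}[Proof of Lemma \ref{l:ext}]
Write $\Tor(M)$ for $\Tor(\Z_2,M)$. Let $P=R\Z_2$, and let $P_a\subset P$ be the submodule of elements of degree at least $a$. By Atiyah duality, $P_{-N}/P_0$ is the cohomology of the Spanier-Whitehead dual $\Sigma\RP_{-N-1}^{-2}$ of $\RP^N$. Hence $\mathcal{E}^{s,t}(N)$ is dual to $\Tor^{\A}_{s,t}(P_{-N}/P_0)$. Since $t<0$, the submodule $P_0$ does not contribute to the bar complex in degree $t$. So we must show that the map
\[
\Tor^{\A}_{s,t}(P_{1-q})\to\Tor^{\A}_{s,t}(P_{-N})
\]
induced by inclusion is zero. The algebras $\A_q$ and $\A$ agree in degrees less than $q$, so the bar complexes of $P_{1-q}$ over them agree in degree $t$. It therefore suffices to prove the same statement over $\A_q$. We show that in
\begin{equation}\label{e:tor}
\Tor^{\A_q}_{s,t}(P_{1-q})\to\Tor^{\A_q}_{s,t}(P_{-N})\to\Tor^{\A_q}_{s,t}(P)
\end{equation}
the second map is injective and the composite is zero.

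{\em The second map is injective.} The May spectral sequence for $\A_q$ starts from a polynomial algebra on classes of homological degree $1$ and internal degree $2^j(2^i-1)$, where $i\ge1$, $j\ge0$ and $2^{i+j}\le q$ (see \cite[\S3.2]{rav2}). These degrees are at most $q-1$. Hence $\Tor^{\A_q}_{s+1,t'}(\Z_2)=0$ for $t'>(s+1)(q-1)$. The module $P/P_{-N}$ is a union of finite submodules concentrated in degrees at most $-N-1$. As $t+N+1>(s+1)(q-1)$, it follows that $\Tor^{\A_q}_{s+1,t}(P/P_{-N})=0$. This gives injectivity.

{\em The composite is zero.} Let $M$ be a free $\A$-module concentrated in non-negative degrees. Define a linear map
\[
\theta:RM\to\bigoplus_{q\mid b}\Sigma^b\big(\Z_2\otimes_{\A_{q/2}}M\big)
\]
by sending $[b,y]$ to the class of $y$ in the $b$-th summand if $q\mid b$, and to zero otherwise. We claim that $\theta(Sq^i[b,y])=0$ for $0<i<q$. The terms of (\ref{e:singer}) with $j>0$ are killed by $\theta$, since $j<q/2$. The term with $j=0$ can survive only if $q\mid b+i$, and then its coefficient is
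\[
\binom{b-1}{i}\equiv\binom{-i-1}{i}\equiv\binom{2i}{i}\equiv0\pmod2.
\]
This proves the claim. Together with (F), it identifies $\theta$ with the quotient map $RM\to\Z_2\otimes_{\A_q}RM$.

For any $\A$-module $M'$, let $R'M'\subset RM'$ be spanned by the $[b,y]$ with $b-|y|\ge1-q$. The $j$-th term of (\ref{e:singer}) changes $b-|y|$ by $i-2j\ge0$, so $R'M'$ is a submodule. The functor $R'$ is exact and $R'\Z_2=P_{1-q}$. For $M$ as above, a spanning element $[b,y]$ of $R'M$ of negative degree satisfies $-q<b<0$. Hence $\theta$ vanishes on $R'M$ in negative degrees.

Now let $Q_\bullet\to\Z_2$ be a free $\A$-resolution concentrated in non-negative degrees. By (F), $RQ_\bullet$ is a free $\A_q$-resolution of $P$. Let $L_\bullet$ be a free $\A_q$-resolution of $P_{1-q}$. Since $R'Q_\bullet$ is a resolution of $P_{1-q}$, there is a chain map $L_\bullet\to R'Q_\bullet$ lifting the identity. The composite (\ref{e:tor}) is computed by applying $\Z_2\otimes_{\A_q}-$ to
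\[
L_\bullet\to R'Q_\bullet\subset RQ_\bullet .
\]
By the previous paragraph, the resulting chain map is zero in negative degrees.
\end{proof}

\subsection{Euler classes on real projective bundles}

\begin{proposition}\label{p:large}
Let $H$ be a real vector bundle of rank $n\ge3$ over a finite CW complex $B$. Let $q_0,\dots,q_{n-1}$ be powers of $2$ with $q_{n-1}\ge n$ and $q_k\ge(k+2)q_{k+1}$. Let $Y_0\supset\dots\supset Y_{n-1}$ be bundles over $B$ whose fibres are linearly embedded projective spaces $\RP^{q_k-1}$. If $e(H)$ vanishes on $Y_0$, then $w_n(H)=0$.
\end{proposition}
\begin{proof}
We combine the skeletal and Adams filtrations, as in Ravenel's modified Adams spectral sequence \cite{rav1}. Let $Y$ be one of the given bundles, with fibre $\RP^N$. Let $Z^p$ be the Spanier-Whitehead dual of $C(Y)/C^{p-1}(Y)$, so that $\pi_0(Z^0)=[C(Y),\Sph]$. Let $\Sph=\Sph_0\supset\Sph_1\supset\cdots$ be a minimal mod $2$ Adams resolution. Its layers $K_s=\Sph_s/\Sph_{s+1}$ are wedges of suspensions of $\HH$, with $K_0=\HH$, and the modules $Q_s=H^*(\Sigma^sK_s)$ form a free resolution of $\Z_2$. Realise both towers by inclusions of CW spectra and put
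\[
\Phi^k=\bigcup_{p+s=k}Z^p\wedge\Sph_s,\qquad\text{so that}\qquad \Phi^k/\Phi^{k+1}=\bigvee_{p+s=k}(Z^p/Z^{p+1})\wedge K_s .
\]
Say that an element of $[C(Y),\Sph]$ has {\em weight at least $k$} if it comes from $\pi_0(\Phi^k)$.

Consider the spectral sequence of this filtration. Write $\mathcal{C}^p(B)$ for the mod $2$ cellular cochains. By (\ref{e:layers}), the $E_1$-term is
\[
\pi_i(\Phi^k/\Phi^{k+1})=\bigoplus_{p+s=k}\mathcal{C}^p(B)\otimes\Hom_{\A}\big(Q_s,\Sigma^{t}\widetilde H^*(\RP^N)\big),\qquad t=i+k+1-n .
\]
The differential $d_1$ is the sum of the cellular coboundary and the differential of $Q_\bullet$. No local coefficients arise, because monodromy acts trivially on $H^*(\RP^N)$ and on mod $2$ orientations. So the $E_2$-term in filtration $k$ and degree $i=0$ is
\begin{equation}\label{e:E2}
\bigoplus_{p+s=k}H^p(B)\otimes\mathcal{E}^{s,k+1-n}(N).
\end{equation}
This description is natural for the inclusions $Y_{k+1}\subset Y_k$.

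Choose a relative Euler class $u_0\in[C(Y_0),\Sph]$, and let $u_k$ be its pullback to $C(Y_k)$. We show by induction that $u_k$ has weight at least $k$. This is trivial for $k=0$. Suppose it holds for some $k\le n-2$. A lift of $u_k$ to $\Phi^k$ determines an element of (\ref{e:E2}). Put $q=q_{k+1}$ and $t=k+1-n$, so that $0<-t\le q-1$. For $s\le k$ we have
\[
(s+1)(q-1)-t\le(k+2)(q-1)\le q_k-1 .
\]
By Lemma \ref{l:ext}, restriction from $Y_k$ to $Y_{k+1}$ is zero on (\ref{e:E2}). The induced lift of $u_{k+1}$ therefore projects to a $d_1$-boundary. After subtracting the image of an element of $\pi_1(\Phi^{k-1}/\Phi^k)$, with no correction if $k=0$, it lifts to $\Phi^{k+1}$. The correction maps to zero in $\pi_0(\Phi^0)$, so $u_{k+1}$ has weight at least $k+1$.

Finally take $Y=Y_{n-1}$. The projection $Z^0\wedge\Sph_0\to(Z^0/Z^{n-1})\wedge K_0$ collapses $\Phi^{n-1}$. Hence $\bar u_{n-1}$ vanishes on $C^{n-2}$. By (\ref{e:layers}), all cells of $C/C^{n-2}$ have positive dimension. So $\bar u_{n-1}=0$ and $w_n(H)=0$.
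\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (3)]
Suppose that $m\ge n^n$ and $w_n(H^+)\neq0$. Then $n\ge3$. Let $B'\to B$ be the pullback by $\gamma$ of the fibration
\[
BSpin^c\to BSO\overset{W_3}{\longrightarrow}K(\Z,3).
\]
The mod $2$ cohomology of $BSpin^c$ is generated by Stiefel-Whitney classes \cite[Chapter XI]{stong}, so Lemma \ref{l:reduce} applies. We may thus assume that $B$ is a closed $n$-manifold and that $\gamma=W_3(E)$ for an oriented real vector bundle $E$. As $\dim B=n$, we may take $E$ to have rank $n$.

Let $\Delta$ be the complex spinor representation of $Spin(n)$, regarded as a real representation of dimension $q_{n-1}=2^{\lfloor n/2\rfloor+1}\ge n$. Define $q_k=2^{\lceil\log_2(k+2)\rceil}q_{k+1}$ for $0\le k\le n-2$. The group $SO(n)$ acts on the real projective space of the sum of $q_k/q_{n-1}$ copies of $\Delta$. Let $Y_k\to B$ be the bundle associated to this action and to the oriented frame bundle $Fr(E)$. The map $Fr(E)\times S^{q_k-1}\to Y_k$ is a principal $Spin(n)$-bundle, which gives a spin structure on the pullback of $E$. Hence $\gamma$ vanishes on $Y_k$.

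It remains to bound $\dim Y_0=n+q_0-1$. Let $a=\lceil\log_2n\rceil$ and write $2^a=\lambda n$. We have $\sum_{j=2}^n\lceil\log_2j\rceil=na-2^a+1$, and $\lambda2^{-\lambda}<0.531$ for all real $\lambda$. Therefore
\[
q_0\le 2^{n/2+1}\cdot2^{na-2^a+1}=4\big(\sqrt2\,\lambda2^{-\lambda}\big)^nn^n<4(0.76)^nn^n .
\]
For $n\ge3$ this gives $n+q_0<2n^n\le2m$. By Proposition \ref{p:factor}, $e(H^+)$ vanishes on $Y_0$. Proposition \ref{p:large} now gives $w_n(H^+)=0$, a contradiction.
\end{proof}

\section{The sharp bound for $b^+\le7$}\label{sec:small}

Let $\nu$ generate $\pi_3(\Sph)=\Z_{24}$. Let $T$ be the spectrum obtained from the cofibre of $2\nu$ by killing all homotopy groups above degree $3$. Its homotopy groups in degrees $0,1,2,3$ are $\Z,\Z_2,\Z_2,\Z_2$. The generator $\iota\in H^0(T)$ satisfies
\begin{equation}\label{e:iota}
Sq^2\iota=0,\qquad Sq^4\iota=0 .
\end{equation}
Indeed, these relations hold in the cofibre of $2\nu$, and the map from that cofibre to $T$ is injective on cohomology in degrees at most $4$.

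\begin{proposition}\label{p:small}
Let $H$ be a real vector bundle of rank $n\le7$ over a finite connected CW complex $B$. Let $Y\to B$ be a bundle with fibre $\CP^N$, $N\ge4$, and structure group $PU(N+1)$. If the image of $e(H)$ in $T$-cohomology vanishes on $Y$, then $w_n(H)=0$.
\end{proposition}
\begin{proof}
We may assume that $B$ has a single vertex. Let $u\in T^0(C)$ be a relative Euler class as in Section \ref{sec:relative}. Let $x$ generate $H^2(\CP^N)$. We use two auxiliary spectra.

Let $F$ be the fibre of $Sq^2:\HH\to\Sigma^2\HH$. Since $Sq^2x^i=ix^{i+1}$, the long exact sequence gives
\begin{equation}\label{e:F}
\widetilde F^j(\CP^N)=0\quad(j=2,3,6),\qquad \widetilde F^4(\CP^N)\cong H^4(\CP^N).
\end{equation}
Let $T'$ be the Postnikov section of $T$ with homotopy in degrees at most $2$, which is also that of $\Sph$. In its Atiyah-Hirzebruch spectral sequence, the differential $H^6(\CP^N,\pi_1)\to H^8(\CP^N,\pi_2)$ is $Sq^2$, an isomorphism. Hence
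\begin{equation}\label{e:T}
\widetilde{T'}{}^5(\CP^N)=0,\qquad \widetilde{T'}{}^6(\CP^N)\ \text{is torsion-free}.
\end{equation}
By (\ref{e:iota}), $\iota$ factors as $T\to T'\to F\to\HH$. Let $u'$ and $v$ be the images of $u$ in $T'^0(C)$ and $F^0(C)$.

{\em Step 1: $v$ vanishes on $C^{n-6}$.} There is nothing to prove for $n\le5$, and for $n=6$ this follows from (\ref{e:layers}) and (\ref{e:T}). Let $n=7$. The bundle $Y$ is trivial over the $1$-skeleton $B^1$, so $C^1\simeq\Sigma\CP^N\wedge(B^1)^{-H}$. By (\ref{e:T}), the restriction $T'^0(C^1)\to T'^0(C^0)$ is injective and its target is torsion-free.

If $H$ is not orientable, then some cell of $(B^1)^{-H}$ is attached to the bottom cell with degree $2$. Thus $2u'|_{C^0}=0$, and so $u'|_{C^1}=0$. If $H$ is orientable, there is a retraction $r:C^1\to C^0$, and injectivity gives $u'|_{C^1}=r^*(u'|_{C^0})$. Then $v|_{C^1}=r^*(v|_{C^0})$, which is zero because $\widetilde F^6(\CP^N)=0$.

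{\em Step 2: $v$ vanishes on $C^{n-5}$.} For any spectrum $G$, the filtration of $C$ gives a spectral sequence, natural in $G$,
\[
E_2^{p,j}=H^p\big(B,\widetilde G^j(\CP^N)\big)\Longrightarrow G^{p+j+1-n}(C).
\]
The coefficient systems we use have order at most $2$, so are constant. By Step 1 and (\ref{e:F}), the class of $v$ in filtration $n-5$ is represented by a permanent cycle $a\otimes x^2$ with $a\in H^{n-5}(B)$. Applying $F\to\HH$ and then $Sq^4$, we find that the class of $Sq^4\bar u$ in this filtration is represented by $a\otimes x^4\in E_2^{n-5,8}$.

No non-zero differential arrives at this position in the spectral sequence for $\HH$. The source of $d_2$ vanishes because $H^9(\CP^N)=0$. The source of $d_r$ for $r\ge3$ vanishes because $n-5-r<0$. As $Sq^4\bar u=0$ by (\ref{e:iota}), we get $a=0$.

{\em Step 3: $\bar u=0$.} By Step 2 and the cases $j=3,2$ of (\ref{e:F}), $v$ vanishes on $C^{n-3}$. Hence so does $\bar u$. All cells of $C/C^{n-3}$ have positive dimension, so $\bar u=0$.
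\end{proof}

\begin{lemma}\label{l:simple}
If $(n,m)=(5,4)$, then $\beta\in\pi_3(\Sph)$ is an even multiple of $\nu$.
\end{lemma}
\begin{proof}
By \cite[Propositions 3.3 and 3.4]{bf}, the equivariant Bauer-Furuta invariant corresponds to a stable map $\alpha:\CP^3\to S^4$, whose degree on $H^4(-,\Z)$ is the Seiberg-Witten invariant up to sign. The correspondence is induced by the connecting map $S^{\mathbb{C}^4}\to\Sigma S(\mathbb{C}^4)_+$ and the quotient map $h:S^7\to\CP^3$. Thus $\beta=\pm\alpha h$.

The simple type theorem \cite[Corollary 1.3]{hlw} states that on a closed, connected, oriented, smooth $4$-manifold with $b^+>1$, the Seiberg-Witten invariant vanishes whenever the expected dimension is positive. Here that dimension is $2m-n-1=2$, so $\alpha$ has degree zero. The induced map of cofibres $\CP^4\to S^4\cup_{\alpha h}e^8$ is therefore zero on $H^4$ and an isomorphism on $H^8$. It follows that $Sq^4$ acts trivially on the target, so $\alpha h$ is an even multiple of $\nu$.
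\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (4)]
We may assume that $B$ is a closed $n$-manifold, that $n\ge3$, and by (1) that $m$ is even. The inequality $3m>2n$ then gives $m\ge4$, and $m\ge6$ if $n\ge6$. So either $2m-n\ge4$ or $(n,m)=(5,4)$.

Apply Proposition \ref{p:factor} to $Y=\mathbb{P}(W^{\oplus5})$. All cells of $Y^{\widehat D-H^+}$ have dimension at least $2m-n$. If $2m-n\ge4$, then $T^0(Y^{\widehat D-H^+})=0$. If $(n,m)=(5,4)$, an element of this group is determined by its restrictions to the bottom cells. For the image of $\mu$, these restrictions are the image of $\beta$ in $\pi_3(T)$, which is zero by Lemma \ref{l:simple}. In both cases the image of $e(H^+)$ in $T$-cohomology vanishes on $Y$, and Proposition \ref{p:small} completes the proof.
\end{proof}

\section{Exceptional families from $\Z_2\times\Z_2$-actions}\label{sec:examples}

Let $G=\Z_2\times\Z_2$ have generators $\tau$ and $\kappa$. Write $\mathbb{R}_{\epsilon,\epsilon'}$ for the real character on which they act by $\epsilon$ and $\epsilon'$. Actions of $G$ on a $K3$ surface with no invariant positive class are classical, and Hitchin \cite{hitchin} found a free one. We use one with fixed points so that we can form connected sums.

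\begin{proof}[Proof of Theorem \ref{t:examples}]
Let $K$ be the $K3$ surface
\[
K=\{w^2=z_0^6+z_1^6-z_2^6\}\subset\mathbb{P}(1,1,1,3).
\]
Let $\tau$ change the sign of $w$, and let $\kappa$ be complex conjugation. These are commuting orientation preserving involutions. Let $h$ be the hyperplane class, and $\Omega$ the holomorphic $2$-form given by $dz_1\wedge dz_2/w$ in the chart $z_0=1$. Then
\[
\tau^*h=h,\qquad\kappa^*h=-h,\qquad\tau^*\Omega=-\Omega,\qquad\kappa^*\Omega=\overline\Omega .
\]
So $h$, $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ span an invariant maximal positive definite subspace isomorphic to $\mathbb{R}_{1,-1}\oplus\mathbb{R}_{-1,1}\oplus\mathbb{R}_{-1,-1}$. The point $[1:0:1:0]$ is fixed by $G$. The local coordinates $(z_1,w)$ show that its tangent space is the regular representation.

On $S^2\times S^2=\CP^1\times\CP^1$, let $\tau$ exchange the factors and let $\kappa$ be complex conjugation. The class of the diagonal spans a positive line isomorphic to $\mathbb{R}_{1,-1}$. The tangent space at the fixed point $(0,0)$ is again the regular representation.

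The regular representation has a trivial summand. So it admits an orientation reversing automorphism, and each of the above fixed points lies on an arc of fixed points. We can therefore form the equivariant connected sum of $k$ copies of $K$ and $l$ copies of $S^2\times S^2$.

Next choose $j$ pairs of conjugate non-real points on the curve $w=0$ in one copy of $K$, away from the necks, and blow them up. The action lifts to the resulting manifold $X$. If $E_i,E_i'$ are the exceptional classes of the $i$-th pair, then $\tau$ fixes both, while $\kappa^*E_i=-E_i'$. Hence $c=\sum_i(E_i-E_i')$ is an invariant characteristic class. As $X$ is simply-connected, $c$ determines an invariant Spin$^c$-structure $\Gamma$. We have $c^2=-2j$ and $\sigma(X)=-16k-2j$, so $m=2k$.

Let $\tau$ and $\kappa$ act antipodally on the first and second factors of $S^k\times S^{2k+l}$ respectively, and put $\XX=X\times_G(S^k\times S^{2k+l})$. The base has cohomology ring $\Z_2[x,y]/(x^{k+1},y^{2k+l+1})$, and
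\[
w_n(H^+)=\big(xy(x+y)\big)^ky^l=x^ky^{2k+l}\neq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:numerical} and \ref{c:fibres}]
In an exceptional family, the self-dual part of $c(\Gamma)$ is a section of $H^+$ and so must vanish somewhere. Hence either $c(\Gamma)^2<0$ or $c(\Gamma)$ is torsion, as observed in \cite[\S2.4]{bar1}. Since $c(\Gamma)^2=\sigma(X)+8m$, Corollary \ref{c:numerical} follows from Theorem \ref{t:main} (1), (4) and Theorem \ref{t:examples}.

Suppose the fibre of an exceptional family is simply-connected and not spin. Then $c(\Gamma)^2$ is even and negative, $m\ge2$ and $n\ge3$. So $\sigma(X)$ is even and at most $-18$. Conversely, by Freedman's classification \cite{fre}, every non-spin $X$ satisfying these conditions is homeomorphic to a manifold of Theorem \ref{t:examples} with $k=1$ and $j\ge1$.

In the spin case, $\sigma(X)=c(\Gamma)^2-8m<0$ is necessary. If $\sigma(X)=-16k<0$ and the $11/8$ inequality holds, then $n\ge3k$. So $X$ is homeomorphic to a manifold of Theorem \ref{t:examples} with $j=0$.
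\end{proof}

\begin{remark}
The existence of a map $f$ with the formal properties in Proposition \ref{p:monopole} does not force $3m\le2n$ when $w_n(H^+)\ne0$. Over a product of two real projective spaces, let $H_3$ be the sum of the line bundles with first Stiefel-Whitney classes $x$, $y$ and $x+y$. Let $H_5$ be obtained by adding two more copies of the second. These oriented bundles have the same $W_3$, so their spinor bundles may be taken to have the same twisting. The quadratic Hopf maps $\mathbb{H}\to\mathbb{R}^3$ and $\mathbb{H}^2\to\mathbb{R}^5$ are proper, $S^1$-invariant, and equivariant for $Spin(3)$ and $Spin(5)$. The second gives such a map $f$ over $\RP^1\times\RP^4$ with $(n,m)=(5,4)$ and $w_5\neq0$. Their product gives one over $\RP^2\times\RP^6$ with $(n,m)=(8,6)$ and $w_8\neq0$. This is why Lemma \ref{l:simple} needs a geometric input, and why our sharp bound stops at $n=7$.
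\end{remark}

\section{Some applications to group actions}\label{sec:appl}

\subsection{$\Z^n$-actions}

For $n\ge3$, the next statement was proved in \cite[Proposition 5.1]{bar1} under the extra assumption that $m$ is odd.

\begin{proposition}
Let $f_1,\dots,f_n$ be commuting orientation preserving diffeomorphisms of $X$ which preserve a Spin$^c$-structure with $m>0$. Suppose that in some basis of an invariant maximal positive definite subspace, $f_i$ is diagonal with entries $(-1)^{\epsilon_{ij}}$. Then $\det(\epsilon_{ij})$ is even.
\end{proposition}
\begin{proof}
For the family $X\times_{\Z^n}\mathbb{R}^n$ over the torus, $w_n(H^+)$ is $\det(\epsilon_{ij})$ times the top class. The integral cohomology of the torus is torsion-free, so Theorem \ref{t:main} (2) applies.
\end{proof}

\subsection{$\Z_2^r$-actions}

\begin{proposition}\label{p:elementary}
Let $\Z_2^r$ act smoothly on $X$, preserving the orientation and a Spin$^c$-structure with $m>0$. Assume one of the conditions (1), (3), (4) of Theorem \ref{t:main}. Then $H^2(X,\mathbb{R})$ contains an invariant class of positive square.
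\end{proposition}
\begin{proof}
Otherwise an invariant maximal positive definite subspace is a sum of $n$ non-trivial characters. For the associated family over $(\RP^n)^r$, the class $w_n(H^+)$ is then a product of $n$ non-zero linear forms. This product is non-zero, contradicting Theorem \ref{t:main}.
\end{proof}

For $r=2$ and $m$ odd this is \cite[Proposition 6.1]{bar1}. In the following examples, that result does not apply to any invariant Spin$^c$-structure.

\begin{proposition}
Let $n\ge3$ and $k\ge1$, and suppose that $n\le7$ or $4k+2\ge n^n$. The topological manifold $X=\#n\CP^2\#(n+18+32k)\overline{\CP^2}$ has a locally linear $\Z_2\times\Z_2$-action such that:
\begin{itemize}
\item[(i)] the induced action on $H^2(X,\Z)$ is not realised by a smooth action, for any smooth structure on $X$;
\item[(ii)] every invariant characteristic class $c$ satisfies $c^2\equiv\sigma(X)\pmod{16}$.
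\end{itemize}
\end{proposition}
\begin{proof}
Start with the action on $X_0=K3\#(n-3)(S^2\times S^2)\#2\overline{\CP^2}$ from Section \ref{sec:examples}. Following \cite[\S7]{bar1}, attach a copy of the topological manifold $\#k(-E_8)$ at each point of a free orbit. By \cite{fre} the result is homeomorphic to $X$. It has no invariant positive class, and the invariant characteristic class $E_1-E_1'$ has $m=4k+2\ge6$. Proposition \ref{p:elementary} gives (i).

An invariant characteristic class has the form $c_0+2(v,v,v,v)$, where $c_0$ is an invariant characteristic class of $X_0$ and $v$ lies in the lattice $k(-E_8)$. Its index is $m_0+4k+2v^2$, where $m_0$ is the index of $c_0$. Consider the family with fibre $X_0$ over $\RP^1\times\RP^2$. A fixed point with regular tangent representation gives a section along which the vertical tangent bundle has $w_3=xy(x+y)\neq0$. So this bundle is not Spin$^c$, and the obstruction class of $c_0$ is the non-zero element of $H^3(\RP^1\times\RP^2,\Z)=\Z_2$. By Lemma \ref{l:order}, $m_0$ is even. This proves (ii).
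\end{proof}

\end{document}
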